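\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\sx}{\mathsf{x}}

\begin{document}
\title{Unimodular dissections and projective normality of\\
nonsingular toric varieties of dimension three\thanks{2020 Mathematics Subject
Classification. Primary 14M25; Secondary 52B20}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the polytope of every ample line bundle on a nonsingular projective
toric 3-fold can be cut into unimodular tetrahedra with disjoint interiors.
As an application, we decompose the section ring into a direct sum of shifted
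polynomial rings, each generated by four sections of degree one.
\end{abstract}

\section*{Introduction}

An ample line bundle $L$ on a projective variety is {\it normally generated} if
its section ring $\bigoplus_{k\ge0}\Gamma(L^{\otimes k})$ is generated in degree
one. On a toric variety this means that every lattice point of $kP$ is a sum of
$k$ lattice points of $P$, where $P$ is the polytope of $L$. Oda \cite{Od2}
asked whether this always holds when the variety is nonsingular.

The usual geometric reason for normal generation is that $P$ is built from
{\it unimodular} simplices, that is, simplices whose vertices form an affine
basis of the lattice. A finite family of such simplices with union $P$ is a
{\it unimodular cover}. It is a {\it unimodular dissection} if the interiors are
disjoint, and a {\it unimodular triangulation} if moreover the simplices meet
face to face. Thus we have
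$$
\mbox{triangulation}\ \Rightarrow\ \mbox{dissection}\ \Rightarrow\
\mbox{cover}\ \Rightarrow\ \mbox{normal generation}.
$$

Every integral polygon has all four properties, while an integral polytope of
dimension three may have none. For a nonsingular toric 3-fold $X$, Ogata
\cite{Og} proved that $L$ is normally generated if $H^0(X,L+2K_X)=0$. This
hypothesis was removed in 2026, first in an AI-written proof produced by
Micha{\l}ek and then in a shorter proof by Curtis and Liu \cite{CL}. The latter
treats the points far from the boundary by the flatness theorem, which gives no
decomposition of $P$.

The stronger properties are known for special nonsingular polytopes. Codenotti
and Santos \cite{CS}, improving on Beck et al.\ \cite{BH}, found unimodular
covers in the centrally symmetric case. Haase and Huang \cite{HH} verified by
computer that a unimodular triangulation exists if $P$ has at most 50 lattice
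points.

Our main result is the following.

\begin{thm}\label{main}
Let $L$ be any ample line bundle on a nonsingular projective toric variety of
dimension three. Then the polytope of $L$ has a unimodular dissection.
\end{thm}

This contains the theorems of \cite{Og} and \cite{CL}, and the proof uses
neither. It rests instead on the following result.

\begin{thm}[Santos and Ziegler {\cite[Corollary 4.2]{SZ}}]\label{SZ}
If $Q$ is an integral convex polytope of dimension three, then $2Q$ has a
unimodular dissection.
\end{thm}

We move each facet of $P$ lying at an odd distance from the origin inward by one
step, and certain triangular facets by two steps. Apart from some easy cases,
the result is a polytope $2Q$ with $Q$ integral. The rest of $P$ consists mostly
of convex hulls of two polygons in adjacent lattice planes. The use of such
layers along the facets goes back to \cite{Og}. Their normal generation is due
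to Fakhruddin \cite{Fa} and to Haase, Nill, Paffenholz and Santos \cite{HN}, and
unimodular covers of them were found in \cite{CS}. We need dissections of the
layers which contain prescribed tetrahedra, and we construct these directly.

A dissection gives a normal form for the monomials of the section ring.

\begin{thm}\label{appl}
Let $(X,L)$ be as in Theorem~\ref{main} and put $r=L^3$. For $1\le j\le r$ there
are algebraically independent monomial sections $s_{j0},\dots,s_{j3}\in\Gamma(L)$
and a subset $I_j\subset\{0,1,2,3\}$ such that
$$
\bigoplus_{k\ge0}\Gamma(X,L^{\otimes k})=\bigoplus_{j=1}^r
\Bigl(\prod_{i\in I_j}s_{ji}\Bigr)\,\mathbb{C}[s_{j0},s_{j1},s_{j2},s_{j3}]
$$
as vector spaces.
\end{thm}

We do not prove that $P$ has a unimodular triangulation. That question remains
open (see \cite{HH}), and Remark~\ref{limit} says where our method stops.

The paper is organized as follows.

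Sections 1 and 2 fix the notation and describe what happens to $P$ when its
facets are moved.

In Section 3 we dissect the convex hull of two polygons in adjacent lattice
planes (Proposition~\ref{cayley}).

In Section 4 we construct the polytope $2Q$ (Proposition~\ref{even}).

In Section 5 we deal with the facets moved by two steps. Some of them leave a
tetrahedron of normalized volume two, which must borrow a tetrahedron from a
neighbouring layer (Proposition~\ref{marked}).

Sections 6 and 7 contain the proofs of Theorems~\ref{main} and \ref{appl}.

\section{Projective toric varieties}

We refer to \cite{Od} or \cite{CLS} for toric varieties. Let
$M\cong\mathbb{Z}^3$ and $N$ be dual lattices, and let $X$ be the nonsingular
projective toric variety over $\mathbb{C}$ of a fan $\Delta$ in $N$. A ray
$\rho\in\Delta(1)$ has a primitive generator $n_\rho$ and defines an invariant
prime divisor $D_\rho$. For an ample line bundle
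$L=\mathcal{O}_X(\sum h_\rho D_\rho)$ we put
$$
y_\rho(m):=\langle m,n_\rho\rangle+h_\rho,\qquad
P:=\{m\in M_{\mathbb{R}};\ y_\rho(m)\ge0\ \mbox{for all $\rho$}\}.
$$
The lattice points of $kP$ index the monomial basis of $\Gamma(L^{\otimes k})$.
The facets of $P$ are the polygons $F_\rho:=P\cap\{y_\rho=0\}$. Exactly three
facets meet at each vertex, and the three functions $y_\rho$ belonging to them
are affine coordinates identifying $M$ with $\mathbb{Z}^3$. The length of a
lattice segment always means its lattice length.

\begin{dfn}
A subset of $M_{\mathbb{R}}$ is {\it dissectable} if its characteristic function
is almost everywhere equal to a finite sum of characteristic functions of
unimodular tetrahedra.
\end{dfn}

A convex polytope of dimension three is dissectable if and only if it has a
unimodular dissection. A set of measure zero is dissectable, by the empty sum.

An {\it integral region} is a finite union of unimodular triangles in
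$\mathbb{R}^2$ with disjoint interiors. Recall that any family of non-crossing
lattice segments in an integral convex polygon extends to a unimodular
triangulation. Hence the parts into which such segments cut the polygon are
integral regions.

\begin{lem}\label{prism}
The convex hull of three parallel lattice segments, some of which may be points,
is dissectable if its projection along them is a unimodular triangle.
\end{lem}
{\it Proof.}
All its lattice points lie on the three segments. In a triangulation using all
of them, each tetrahedron has two consecutive lattice points on one segment and
one point on each of the others. Such a tetrahedron is unimodular.
\hfill $\Box$

\section{Line bundles on toric varieties}

For a family $t=(t_\rho)$ of real numbers put
$$
P[t]:=\{m;\ y_\rho(m)\ge t_\rho\ \mbox{for all $\rho$}\},\qquad
F_\rho[t]:=P[t]\cap\{y_\rho=t_\rho\}.
$$
For $\sigma\in\Delta(3)$ let $u_\sigma(t)$ be the point where $y_\rho=t_\rho$
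for the three rays of $\sigma$.

Let $E=F_i\cap F_j$ be an edge of $P$ of length $\ell(E)$, and let $F_r$, $F_s$
be the other facets through its two ends. There are integers $d_i$, $d_j$ with
\begin{equation}\label{wall}
y_r+y_s+d_iy_i+d_jy_j=\ell(E).
\end{equation}
The degree of $L-\sum t_\rho D_\rho$ on the invariant curve of $E$ is
\begin{equation}\label{length}
\ell_t(E):=\ell(E)-t_r-t_s-d_it_i-d_jt_j.
\end{equation}
If $E$ runs from $u_\sigma(0)$ to $u_{\sigma'}(0)$ with primitive direction $e$,
then $u_{\sigma'}(t)-u_\sigma(t)=\ell_t(E)e$.

We call $t$ {\it nef} if $\ell_t(E)\ge0$ for all $E$. The following facts about
nef $t$ are standard (see \cite[Chapter 6]{CLS}). The polytope $P[t]$ is the
convex hull of the points $u_\sigma(t)$. Its face $F_\rho[t]$ is the possibly
degenerate polygon with the same edge directions as $F_\rho$ and with edge
lengths $\ell_t(E)$. Both $P[t]$ and $F_\rho[t]$ respect convex combinations of
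nef families, in the sense of Minkowski sums.

The next lemma is a form of Reid's description of extremal rays \cite{Re}.

\begin{lem}\label{nef}
Suppose that $\ell_t(E)\ge0$ whenever $E$ is an edge of a triangular facet or
$d_i,d_j\le0$ in {\rm(\ref{wall})}. Then $t$ is nef.
\end{lem}
{\it Proof.}
Otherwise choose an edge $E$ with $\ell_t(E)<0$ and with $\ell(E)$ minimal. Then
$F_i$ and $F_j$ are not triangles, and we may assume $d_j\ge1$. In the
coordinates $(y_r,y_j)$, the boundary of $F_i$ starts with $E$ in the direction
$(1,0)$, continues in the direction $(-d_j,1)$, and ends in the direction
$(0,-1)$. So the primitive direction of each edge $E_k$ other than the first and
the last has a negative first coordinate $-c_k$. Since the boundary is closed,
$$
\ell(E)=\sum c_k\ell(E_k),\qquad \ell_t(E)=\sum c_k\ell_t(E_k).
$$
There are at least two terms. Thus all $E_k$ are shorter than $E$, and one of
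them has $\ell_t(E_k)<0$. This is a contradiction.
\hfill $\Box$

\begin{lem}\label{shell}
Let $t$ be nef with all $t_\rho\ge0$. For $t_\rho>0$ put
$\Pi_\rho:=\Conv(F_\rho\cup F_\rho[t])$. Then $P$ is the union of $P[t]$ and the
$\Pi_\rho$, and any two of these sets meet in measure zero.
\end{lem}
{\it Proof.}
We may assume $t\ne0$. Put $\varphi_\rho:=y_\rho/t_\rho$ for $t_\rho>0$, and let
$\varphi$ be the minimum of these functions. For $0\le\lambda\le1$ we have
$$
(1-\lambda)F_\rho+\lambda F_\rho[t]=F_\rho[\lambda t]
=P\cap\{\varphi_\rho=\varphi=\lambda\}.
$$
Hence $\Pi_\rho=P\cap\{\varphi_\rho=\varphi\le1\}$, while
$P[t]=P\cap\{\varphi\ge1\}$. The lemma follows because the $\varphi_\rho$ are
distinct nonconstant affine functions.
\hfill $\Box$

\section{Convex polytopes of width one}

Let $A,B\subset\mathbb{R}^2$ be integral convex polytopes with $\dim A=2$, and
put
$$
\Cay(A,B):=\Conv(A\times\{0\}\cup B\times\{1\}).
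$$
The {\it edge vectors} of a polygon are the primitive directions of its edges,
traversed counterclockwise. A segment has two opposite edge vectors, and a point
has none.

\begin{prop}\label{cayley}
If every edge vector of $B$ is an edge vector of $A$, then $\Cay(A,B)$ is
dissectable.
\end{prop}

The proof removes tetrahedra from the outside. The intermediate bodies are not
convex, so we record their boundaries by words.

A {\it state} is a pair $(p,q)\in\mathbb{Z}^2\times\mathbb{Z}^2$. For
$v\in\mathbb{Z}^2$, the letter $\sa_v$ adds $v$ to $p$ and the letter $\tb_v$
adds $v$ to $q$. We abbreviate $\tc_v:=\sa_v\tb_v$. The inverse of a word is
obtained by reversing it and negating its vectors. A word together with an
initial state gives a sequence of states. If the word $W$ is closed, then for
$0<z<1$ the points $(1-z)p+zq$ are the successive vertices of a closed polygonal
path. Let $\chi_W(\xi,z)$ be the winding number of this path around
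$\xi\in\mathbb{R}^2$, and put $\chi_W=0$ for the other values of $z$.

For words $U$, $V$ with the same effect on states, we write $U\to V$ if
$\chi_{UV^{-1}}$ is almost everywhere a finite sum of characteristic functions
of unimodular tetrahedra. We say that the move {\it removes} these tetrahedra.
This does not depend on the initial state, since changing that state amounts to
an affine automorphism of $\mathbb{Z}^3$. Winding numbers are additive, so the
relation is transitive and may be applied to subwords. If a closed word $W$
reduces to the empty word, then $\chi_W$ is the sum of the characteristic
functions of all tetrahedra removed on the way.

A {\it block} of direction $e$ is a word $\sa_e^\alpha\tb_e^\beta$ with $e$
primitive and $\alpha,\beta\ge1$.

\begin{lem}\label{moves}
Let $\sx$ be one of $\sa,\tb,\tc$.
\begin{itemize}
\item[{\rm(1)}] Let $U$, $V$ be words in the letters $\sx_v$ whose vectors have
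the same sum. If the winding number of the plane path traced by the vectors of
$UV^{-1}$ is the characteristic function of an integral region, then $U\to V$.
In particular, $\sx_u\sx_v\to\sx_{u+v}\to\sx_v\sx_u$ if $\det(u,v)\ge0$.
\item[{\rm(2)}] If $\det(u,v)\in\{0,1\}$, then $\sa_u\tb_v\to\tb_v\sa_u$ and
$\tb_u\sa_v\to\sa_v\tb_u$.
\item[{\rm(3)}] Let $K$ be a block of direction $e$. Then $K\sx_v\to\sx_vK$ if
$\det(e,v)\ge0$, and $\sx_vK\to K\sx_v$ if $\det(v,e)\ge0$.
\end{itemize}
\end{lem}
{\it Proof.}
(1) Take any decomposition of the region into unimodular triangles. For
$\sx=\sa$ or $\tb$, each triangle contributes a pyramid of height one, which is
a unimodular tetrahedron. For $\sx=\tc$, it contributes a prism, and
Lemma~\ref{prism} applies.

(2) The move removes a tetrahedron of normalized volume $\det(u,v)$. In
particular, letters with parallel vectors commute freely.

(3) Consider the first assertion. By symmetry and composition it suffices to
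treat $\sx=\sa$. By (1) and (2) we may assume that $K=\tb_e^\beta\sa_e$ and
$d:=\det(e,v)>0$. For $0\le k\le d$, the line $\det(e,\cdot)=k$ meets the
parallelogram $[0,e]+[0,v]$ in a translate of $[0,e]$, which contains a lattice
point $p_k$. Take $p_0=0$ and $p_d=v$, and put
$U:=\sa_{p_1-p_0}\cdots\sa_{p_d-p_{d-1}}$. This path cuts the parallelogram into
two integral regions, and each step has determinant one with $e$. By (1) and (2),
$$
\tb_e^\beta\sa_e\sa_v\to\tb_e^\beta U\sa_e\to U\tb_e^\beta\sa_e
\to\sa_v\tb_e^\beta\sa_e.
$$
(This is the monotone path construction of \cite[Lemma 4.1]{SZ}.) For the second
assertion, apply the first to $-v$ and multiply by $\sx_v$ on both sides.
\hfill $\Box$

\medskip
{\it Proof of Proposition~\ref{cayley}.}
Take one letter $\sa_e$ for each primitive step $e$ along the boundary of $A$,
and one letter $\tb_e$ for each such step along the boundary of $B$. Arrange
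them in the counterclockwise order of their directions. This gives a closed word
$W$ which traces the boundary of $(1-z)A+zB$ at height $z$. Hence $\chi_W$ is
the characteristic function of $\Cay(A,B)$, and it suffices to reduce $W$ to the
empty word. If $B$ is a point, Lemma~\ref{moves} (1) does this.

Otherwise let $e_1,\dots,e_m$ be the edge vectors of $B$. For each $i$ combine
one $\sa_{e_i}$ and one $\tb_{e_i}$ into $\tc_{e_i}$, and call all the other
letters {\it free}. The letter $\tc_{e_i}$ and the free letters $\tb_{e_i}$ form
a block $K_{e_i}$. The free $\sa$-letters lie in the {\it gaps} between
cyclically consecutive blocks. The vectors of the free $\sa$-letters have the sum
$$
g:=-(e_1+\dots+e_m),
$$
and so do the vectors of the free $\tb$-letters. Measure angles
$\theta\in(-\pi,\pi]$ from $g$, or from $e_1$ if $g=0$. We start $W$ so that
$\theta$ is nondecreasing along it.

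\smallskip
{\it Step 1.} Choose a {\it central place} in a gap, such that $\theta\le0$
before it and $\theta\ge0$ after it. Move all free $\sa$-letters to this place,
the nearest first, without changing their mutual order. A letter passes only
blocks whose angles lie between its own angle and $0$, so Lemma~\ref{moves} (3)
allows this. The collected vectors, followed by $-g$, run counterclockwise
around a possibly degenerate convex polygon $\Xi$. By Lemma~\ref{moves} (1) we
replace the collected letters by $\sa_g$.

If $g=0$, we collect and cancel the free $\tb$-letters in the same way, moving
them past the blocks $\tc_{e_i}$. The remaining $\tc$-letters trace the boundary
of a convex polygon, and we are done. From now on let $g\ne0$.

\smallskip
{\it Step 2.} The word is now $U\sa_gV$, where $U$ consists of the blocks with
$\theta<0$ and $V$ of the other blocks. Let $A_0$ be the convex polygon with
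boundary steps $e_1,\dots,e_m$ and $g$. Let $\Theta$ be the possibly degenerate
convex polygon whose boundary steps are $-g$ and the vectors of the free
$\tb$-letters. Picture $g$ as horizontal and pointing to the right. Then $g$
lies at the bottom of $A_0$, and $-g$ lies at the top of $\Theta$. The
$\tc$-letters of $U$ descend the left side of $A_0$, and its free $\tb$-letters
descend the left side of $\Theta$. A splitting $U=U_1U_2$ between blocks thus
determines vertices $p_0$ of $A_0$ and $q_0$ of $\Theta$.

A lattice automorphism of determinant $-1$, combined with inversion of the word,
interchanges left and right. We claim that, after such an interchange if
necessary, there is a splitting with
\begin{equation}\label{chord}
p_0+g\in A_0,\qquad q_0+g\in\Theta.
\end{equation}

Call a horizontal chord {\it long} if it contains a translate of $[0,g]$. Let
$H$ be the least height at which $\Theta$ has a long chord. By convexity, all
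chords of $\Theta$ above $H$ are long. If $H$ is the height of the bottom of
$\Theta$, we take $U_2$ empty.

Otherwise let $e$ and $e'$ be the edge vectors of the left and right sides of
$\Theta$ just below $H$. These two sides diverge upward. Both $e$ and $e'$ are
among the $e_i$, so they are edge vectors of $A_0$. By the interchange we may
assume that, in $A_0$, the upper end of the edge $e$ is not higher than that of
$e'$. By convexity the two sides of $A_0$ diverge from the bottom up to the
upper end of $e$. Since the bottom chord is long, so is the chord at that
height. Let $U_2$ begin with $K_e$. Then $p_0$ is the upper end of $e$ in $A_0$,
and $q_0$ has height at least $H$. This proves (\ref{chord}).

\smallskip
{\it Step 3.} By Lemma~\ref{moves},
$$
U_1U_2\sa_gV\to U_1\sa_gU_2V\to U_1\tc_g\tb_{-g}U_2V.
$$
Move $\tb_{-g}$ and all free $\tb$-letters past the $\tc$-letters to the place
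between $U_2$ and $V$, keeping their mutual order. This is allowed by
Lemma~\ref{moves} (3) as in Step 1, because $\det(e,g)=\det(-g,e)>0$ for every
direction $e$ in $U$.

The collected $\tb$-letters form a closed word. Up to translation, its path is
the boundary of $\Theta$ with the part of the left side above $q_0$ shifted by
$g$. Both ends of the shifted part lie in $\Theta$, and the chords between them
are long, by (\ref{chord}). So the shift sweeps out non-overlapping lattice
parallelograms inside $\Theta$, and the path bounds their complement in
$\Theta$. This is an integral region, so the $\tb$-letters cancel by
Lemma~\ref{moves} (1).

The remaining $\tc$-letters trace the boundary of $A_0$ with the part of the
left side below $p_0$ shifted by $g$. They cancel for the same reason.
\hfill $\Box$

\section{The even polytope}\label{secteven}

We say that $P$ is {\it thin} if $y_\rho\le1$ on $P$ for some $\rho$, or if $P$
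is twice a unimodular tetrahedron up to translation.

\begin{lem}\label{thin}
If $P$ is thin, then it is dissectable.
\end{lem}
{\it Proof.}
In the second case use Theorem~\ref{SZ}. In the first case $P=\Cay(F_\rho,B)$,
where $B=P\cap\{y_\rho=1\}$. An edge vector of $B$ which is not one of $F_\rho$
would give a triangular facet of $P$ with exactly one vertex in $F_\rho$. Four
edges of $P$ would meet at that vertex, which is impossible. Hence
Proposition~\ref{cayley} applies.
\hfill $\Box$

\medskip
Let $F_0$ be a triangular facet of $P$ with neighbours $F_1,F_2,F_3$. Its three
edges have the same length $\ell$, and for some integer $\nu$ the relation
(\ref{wall}) for each of them reads
\begin{equation}\label{tri}
y_1+y_2+y_3=\ell+\nu y_0.
\end{equation}

\begin{dfn}
The triangular facet $F_0$ is {\it special} if $\ell=1$, $\nu\ge1$, $h_0$ is
even and $h_1,h_2,h_3$ are odd.
\end{dfn}

If two triangular facets of the simple polytope $P$ meet, then $P$ is a
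tetrahedron, and then $\nu=-1$ for every facet. Hence a special facet is
disjoint from all other triangular facets. For the rest of the paper we put
$$
t_\rho:=\begin{cases}
1&\mbox{if $h_\rho$ is odd},\\
2&\mbox{if $F_\rho$ is special},\\
0&\mbox{otherwise}.
\end{cases}
$$

\begin{prop}\label{even}
If $P$ is not thin, then $t$ is nef, all $\ell_t(E)$ are even, and $P[t]=2Q$ for
an integral convex polytope $Q$ of dimension at most three.
\end{prop}
{\it Proof.}
All the numbers $t_\rho-h_\rho$ are even, and $X$ is nonsingular. Hence every
$u_\sigma(t)$ lies in $2M$, and every $\ell_t(E)$ is even. It remains to exclude
$\ell_t(E)\le-2$ for the two kinds of edges in Lemma~\ref{nef}.

\smallskip
Case (a): $E$ is an edge of a triangular facet $F_0$. Then $t_1,t_2,t_3\le1$ and
$$
\ell_t(E)=\ell-t_1-t_2-t_3+\nu t_0.
$$
If $F_0$ is special, this equals $2\nu-2\ge0$. Suppose that $F_0$ is not special
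and $\ell_t(E)\le-2$. If $\nu\ge1$, then $\ell=1$, $t_0=0$ and $t_1=t_2=t_3=1$,
which would make $F_0$ special. So $\nu\le0$, and $\ell\le1+|\nu|$.

If $\nu=0$, then (\ref{tri}) gives $y_1\le1$ on $P$. If $\nu<0$, it gives
$y_0\le\ell/|\nu|\le1+1/|\nu|$ on $P$. The maximum of $y_0$ on $P$ is an
integer, so it equals $1$ unless $\nu=-1$, $\ell=2$ and $P$ is the whole
tetrahedron $\{y_0,y_1,y_2,y_3\ge0\}$. In each case $P$ is thin, a
contradiction.

\smallskip
Case (b): $d_i,d_j\le0$ in (\ref{wall}). If neither $F_r$ nor $F_s$ is special,
then (\ref{length}) gives $\ell_t(E)\ge-1$. So let $F_r$ be special. Then
$t_r=2$ and $t_i=t_j=1$, and $\ell_t(E)\le-2$ means
\begin{equation}\label{short}
\ell(E)+|d_i|+|d_j|\le t_s.
\end{equation}
If $t_s\le1$, this forces $y_r+y_s=1$, and $P$ is thin. Hence $F_s$ is special
too. By (\ref{short}) we have $\ell(E)\le2$, and we may assume $d_j=0$.

In the coordinates $(y_r,y_j)$, the polygon $F_i$ lies in the strip
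$0\le y_r\le\ell(E)$ and meets each of the two boundary lines in the segment
$0\le y_j\le1$. By (\ref{tri}) for $F_r$, an edge of $F_i$ leaves $(0,1)$ in the
direction $(1,\nu)$ with $\nu\ge1$. This is impossible if $\ell(E)=1$. If
$\ell(E)=2$, then $(1,1+\nu)$ is a vertex of $F_i$ adjacent to $(0,1)$ and
$(2,1)$. Its primitive edge directions have determinant $\pm2\nu$, contrary to
nonsingularity.
\hfill $\Box$

\section{Special facets}

Assume that $P$ is not thin, and let $F_0$ be a special facet with neighbours
$F_1,F_2,F_3$. Put $\mu:=\min(y_1,y_2,y_3)$. We have
$F_0=\{y_0=0,\ \mu\ge0\}$ and $F_0[t]=\{y_0=2,\ \mu\ge1\}$, so the corresponding
piece in Lemma~\ref{shell} is
$$
\Pi_0=\{0\le y_0\le2,\ \mu\ge y_0/2\}.
$$

\begin{lem}\label{nu2}
If $\nu\ge2$, then $\Pi_0$ is dissectable.
\end{lem}
{\it Proof.}
The part $\{0\le y_0\le1,\ \mu\ge y_0\}$ is the convex hull of two homothetic
integral triangles with edge lengths $1$ and $\nu-2$ in adjacent lattice planes.
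The same holds for the part $\{1\le y_0\le2,\ \mu\ge1\}$, with edge lengths
$\nu-2$ and $2\nu-2$. Both parts are dissectable by Proposition~\ref{cayley}.

On the rest of $\Pi_0$, the point $(y_0,\mu)$ lies in the unimodular triangle
with vertices $(0,0),(1,1),(2,1)$. Divide this rest into three parts according
to which $y_i$ equals $\mu$. In the lattice coordinates $(y_0,y_1,y_2)$, the
part with $\mu=y_1$ lies over this triangle and is given by
$y_1\le y_2\le1+\nu y_0-2y_1$. It is the convex hull of three parallel segments
of lengths $1$, $\nu-2$ and $2\nu-2$, so Lemma~\ref{prism} applies. The other
two parts are symmetric.
\hfill $\Box$

\medskip
If $\nu=1$, then $(y_1,y_2,y_3)$ are lattice coordinates and
$$
\Pi_0=\Conv\{(1,0,0),(0,1,0),(0,0,1),(1,1,1)\}.
$$
This tetrahedron has normalized volume two and no other lattice points, so it is
not dissectable. Put
$$
\tau_3:=\Conv\{(1,0,0),(0,1,0),(1,1,0),(1,1,1)\},
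$$
and define $\tau_1,\tau_2$ symmetrically.

\begin{lem}\label{nu1}
If $\nu=1$, then $\Pi_0\cup\tau_k$ is dissectable for each $k=1,2,3$.
\end{lem}
{\it Proof.}
The segment from $(0,0,1)$ to $(1,1,0)$ passes through the barycentre of the
common facet of $\Pi_0$ and $\tau_3$. So their union is cut into three lattice
tetrahedra around this segment. The total normalized volume is three, hence all
three are unimodular.
\hfill $\Box$

\medskip
We must therefore dissect a neighbouring layer $\Pi_k$ so that $\tau_k$ is one
of the pieces. We return to the setting of Proposition~\ref{cayley}.

\begin{dfn}
A {\it corner} of $(A,B)$ is an edge $[p,p+w]$ of $A$ of length one such that
its edge vector $w$ is not an edge vector of $B$, and such that the preceding
and following edge vectors $u,v$ of $A$ satisfy $w=u+v$ and $\det(u,v)=1$. Its
{\it triangle} is $T:=\Conv\{p,p+w,p+v\}$. Its {\it tetrahedron} is
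$\Cay(T,\{q\})$, where $q$ is the vertex of $B$ extreme for the outer normal of
the corner.

A corner is of {\it type I} if both $u$ and $v$ are edge vectors of $B$, and of
{\it type II} if neither is.
\end{dfn}

\begin{prop}\label{marked}
Let $A,B$ be as in Proposition~\ref{cayley}, and suppose that all edges of $B$
have even length. Mark any pairwise disjoint corners, each of type I or II. Then
$\Cay(A,B)$ has a unimodular dissection containing the tetrahedra of all marked
corners.
\end{prop}
{\it Proof.}
We follow the proof of Proposition~\ref{cayley} and arrange that each of these
tetrahedra is removed by some move. At a marked corner we use lattice
coordinates $(x,y)$ with
$$
p=(0,1),\quad u=(0,-1),\quad w=(1,-1),\quad v=(1,0).
$$
Then $A\subset\{x\ge0,\ y\ge0,\ x+y\ge1\}$. The third vertex $(1,1)$ of $T$ is
the midpoint of $(0,2),(2,0)\in A$, so it is not a vertex of $A$. The same is
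true at every corner. Hence the triangle $T'$ of any other marked corner has
neither $(0,1)$ nor $(1,0)$ as a vertex, and therefore
\begin{equation}\label{apart}
T'\subset\{x+y\ge2\}.
\end{equation}
In particular the marked triangles do not overlap. We also note that
\begin{equation}\label{inside}
T\subset\Conv\{(0,1),(1,0),(x,y)\}\quad\mbox{whenever } x,y\ge1.
\end{equation}

If $B$ is a point, we take a unimodular triangulation of $A$ containing all
marked triangles. Assume that $B$ is not a point.

\smallskip
{\it Corners of type II.} Before Step 1, consider in each gap the letters whose
vectors are not edge vectors of $B$, and replace them by the single letter of
their sum. This removes the pyramid over a convex polygon cut off from $A$. If
the gap contains a marked corner of type II, that polygon contains $(0,2)$ and
$(2,0)$, and hence $T$. We triangulate it using all such triangles. The word
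remains ordered by direction, and the corners of type I are untouched. The proof
of Proposition~\ref{cayley} still applies, since it did not use that the vectors
of the free $\sa$-letters are primitive. From now on only the corners of type I
are regarded as marked.

\smallskip
{\it Corners outside the central gap.} In Step 1, the letter $\sa_w$ of such a
corner keeps its initial state $(p,q)$ until it first passes a block. This block
is $K_v=\sa_v\tb_v^k$ or $K_u=\tb_u^k\sa_u$. We carry out that passage as
\begin{align*}
\sa_w\sa_v\tb_v^k&\to\sa_v\sa_u\sa_v\tb_v^k\to\sa_v\sa_w\tb_v^k
\to\sa_v\tb_v^k\sa_w,\quad\mbox{or}\\
\tb_u^k\sa_u\sa_w&\to\tb_u^k\sa_u\sa_v\sa_u\to\tb_u^k\sa_w\sa_u
\to\sa_w\tb_u^k\sa_u.
\end{align*}
In either line the first move $\sa_w\to\sa_v\sa_u$ removes the tetrahedron of
the corner.

\smallskip
{\it A corner in the central gap.} Its letter $\sa_w$ does not move in Step 1.
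So $\Xi$ has $[p,p+w]$ on its boundary, and the pyramid over $\Xi$ has apex $q$.
If $T\subset\Xi$, we triangulate $\Xi$ using $T$, and we are done. We
distinguish two cases.

Case (a): some block has $\theta=0$. The central place may be chosen on either
side of it, so we may assume that both adjacent gaps contain marked corners.
Choose the earlier gap, and use the coordinates of its corner. Then the block is
$K_v$. When the letter of the later corner has passed $K_v$, it ends at the
third vertex of the triangle $T'$ of that corner. This point of $\Xi$ has $y=1$,
and $x\ge1$ by (\ref{apart}). Hence $T\subset\Xi$ by (\ref{inside}).

Case (b): no block has $\theta=0$. Then $g=\alpha u+\beta v=(\beta,-\alpha)$
with integers $\alpha,\beta\ge1$. The vectors of all letters before $\sa_w$ have
$x\le0$, with equality only in the direction $u$. Those after $\sa_w$ have
$y\ge0$, with equality only in the direction $v$. So the path of the collected
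$\sa$-letters starts at a point with $x=x_0\ge0$ and ends at a point with
$y=y_0\ge0$. These points differ by $g$, so they are
$$
(x_0,\ y_0+\alpha)\quad\mbox{and}\quad(x_0+\beta,\ y_0).
$$
If $x_0\ge1$ or $y_0\ge1$, then $T\subset\Xi$ by (\ref{inside}).

It remains to treat $x_0=y_0=0$. The free $\sa$-letters are then exactly
$\sa_u^{\alpha-1}$, $\sa_w$ and $\sa_v^{\beta-1}$, so there is no other marked
corner. We reduce $W$ directly. As the edges of $B$ have even length, there are
free letters $\tb_u$ and $\tb_v$, which we place next to $\sa_w$. We have
$$
\tb_u\sa_w\tb_v\to\tb_u\sa_v\sa_u\tb_v\to\sa_v\tc_u\tb_v\to\tc_v\tc_u,
$$
and the first move removes the tetrahedron of the corner. The word now contains
the product of four blocks
$$
Z:=(\sa_u^\alpha\tb_u)\,\tc_v\,\tc_u\,(\sa_v^\beta\tb_v).
$$
Collect the remaining free $\tb$-letters on each side of $Z$, as in Step 1, and
merge them to obtain $\tb_fZ\tb_{f'}$. Here $f$ has $x\le0$, $f'$ has $y\ge0$,
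and $f+f'=g-u-v$. Hence $f=(\alpha-1)u-s$ and $f'=s+(\beta-1)v$ for a lattice
vector $s$ with nonnegative coordinates. Since $\det(-s,u)\ge0$ and
$\det(-s,v)\ge0$, Lemma~\ref{moves} gives
$$
\tb_fZ\tb_{f'}\to\tb_u^{\alpha-1}\tb_{-s}Z\tb_s\tb_v^{\beta-1}
\to\tb_u^{\alpha-1}Z\tb_v^{\beta-1}\to\tc_u^\alpha\tc_v\tc_u\tc_v^\beta.
$$
The whole word now consists of $\tc$-letters, and it traces the boundary of $A$
with $T$ removed. It cancels by Lemma~\ref{moves} (1).
\hfill $\Box$

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{thin} we may assume that $P$ is not thin. Let $t$ be as in
Section~\ref{secteven}. By Proposition~\ref{even} and Lemma~\ref{shell},
$$
P=2Q\ \cup\bigcup_{t_\rho=1}\Pi_\rho\ \cup\bigcup_{t_\rho=2}\Pi_\rho,
$$
and the pieces meet in measure zero. The piece $2Q$ is dissectable, by
Theorem~\ref{SZ} if $\dim Q=3$ and trivially otherwise. The pieces of the
special facets with $\nu\ge2$ are dissectable by Lemma~\ref{nu2}.

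If $t_\rho=1$, then $\Pi_\rho=\Cay(F_\rho,F_\rho[t])$ in suitable lattice
coordinates. Every edge vector of $F_\rho[t]$ is one of $F_\rho$, and the edges
of $F_\rho[t]$ have even length.

Let $F_0$ be a special facet with $\nu=1$ and with neighbours $F_1,F_2,F_3$. The
edges of $F_0$ have $\ell_t=0$, and $F_0[t]$ is the point $(1,1,1)$ in the
coordinates $(y_1,y_2,y_3)$. Hence $F_0\cap F_k$ is a corner of $(F_k,F_k[t])$,
and its tetrahedron is $\tau_k$. Among the three edges $F_1\cap F_2$,
$F_2\cap F_3$ and $F_3\cap F_1$, either two have $\ell_t>0$ or two have
$\ell_t=0$. Choose two such edges and let $F_k$ be the facet containing both.
Then the corner $F_0\cap F_k$ is of type I or II, and we mark it.

Do this for every special facet with $\nu=1$. The marked corners are pairwise
disjoint because the special facets are. By Proposition~\ref{marked}, every
$\Pi_\rho$ with $t_\rho=1$ has a unimodular dissection containing the tetrahedra
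of its marked corners. Take each of these tetrahedra $\tau_k$ out of its layer
and join it to the corresponding piece $\Pi_0$. The union is dissectable by
Lemma~\ref{nu1}. Altogether we obtain a unimodular dissection of $P$.
\hfill $\Box$

\begin{rmk}\label{limit}
The dissection need not be a triangulation. We have not matched the pieces along
their common faces. More seriously, Theorem~\ref{SZ} is false for triangulations
\cite[Corollary 3.5]{SZ}, so a face-to-face version of our argument would need
further information about $Q$.
\end{rmk}

\section{Application}

{\it Proof of Theorem~\ref{appl}.}
We use the standard passage to half-open cones (cf.\ \cite{KV}). The normalized
volume of $P$ is $r=L^3$, so Theorem~\ref{main} cuts $P$ into $r$ unimodular
tetrahedra. Let $C$ be the cone over $P\times\{1\}$, and let $C_1,\dots,C_r$ be
the cones over the tetrahedra. The generators $m_{j0},\dots,m_{j3}$ of $C_j$
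form a basis of $M\oplus\mathbb{Z}$. They correspond to algebraically
independent monomial sections $s_{j0},\dots,s_{j3}$ of $L$.

Choose a point $\xi$ in the interior of $C$ whose coordinates in each of these
bases are all nonzero. Let $I_j$ be the set of indices of its negative
coordinates in the $j$-th basis. If $m$ is a lattice point of $C$, then there is
exactly one $j$ such that $m+\delta\xi$ lies in the interior of $C_j$ for all
small $\delta>0$. This happens precisely when $m=\sum_ik_im_{ji}$ with integers
$k_i\ge0$ such that $k_i\ge1$ for $i\in I_j$. The lattice points of $C$ index
the monomial basis of the section ring, so the decomposition follows.
\hfill $\Box$

\medskip
In particular $L$ is normally generated, and every monomial section of
$L^{\otimes k}$ is a product of powers of at most four monomial sections of $L$.

\begin{rmk}
The anti-canonical polytope of a nonsingular toric Fano 4-fold has a lattice
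point at distance one from every facet. Joining this point to the dissections of
the facets given by Theorem~\ref{main} yields a unimodular dissection of the
polytope. This strengthens the application in \cite{Og}, and like it needs no
classification of Fano polytopes.
\end{rmk}

\end{document}
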